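\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Projective Modules over the $\theta$-deformed 4-Sphere]{A Short Proof of the Classification of Projective Modules over the $\theta$-deformed 4-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peterka's theorem that, for irrational $\theta$, the nonzero finitely-generated projective $C(S^{4}_{\theta})$-modules are classified by a rank $n\geq 1$ and an index $s\in\mathbb{Z}$, with every pair $(n,s)$ occurring. The original proof depends on Rieffel's non-stable $K$-theory of noncommutative tori. We replace that theory by a straight-line homotopy, which works because the relation $U_{2}U_{1}=e^{2\pi i\theta}U_{1}U_{2}$ has no solution in invertible matrices. We also show that the same classification holds for rational $\theta\notin\mathbb{Z}$.
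\end{abstract}

\maketitle

The $\theta$-deformed 4-sphere $C(S^{4}_{\theta})$ was introduced by Connes and Landi \cite{isospectral}, together with a ``rank-2'' instanton bundle over it. For irrational $\theta$, Peterka \cite[Theorem 4.8]{peterka} determined the semigroup of isomorphism classes of all finitely-generated projective right $C(S^{4}_{\theta})$-modules:
\[ V(C(S^{4}_{\theta}))\cong\{0\}\cup(\mathbb{N}\times\mathbb{Z}),\qquad \mathbb{N}=\{1,2,\dots\}. \]
The pair $(n,s)$ corresponds to an explicit module $N(n,s)$ obtained by clutching. Thus cancellation holds and, unlike the ordinary 4-sphere, $S^{4}_{\theta}$ carries nontrivial ``line bundles''. The purpose of the present work is to give a simpler proof of this theorem.

As in \cite{peterka}, clutching reduces the problem to computing the fundamental group of $GL_{n}(C(T^{2}_{\theta}))$. For $n=\infty$ this is ordinary $K$-theory, and the real difficulty is to show that the answer is the same for every $n\geq 1$. Peterka quotes this from Rieffel \cite{homotopy}, whose proof rests on the construction and cancellation theory of projective modules over higher-dimensional noncommutative tori \cite{projmodules}. It also follows from general theorems on simple C*-algebras of real rank zero and stable rank one \cite{zhang}, or on $\mathcal{Z}$-stable C*-algebras \cite{jiang, hua}, but only after one has shown that $C(T^{2}_{\theta})$ belongs to these classes.

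We prove it directly, in about a page. If $a_{1}$ and $a_{2}$ are Laurent polynomials in the generators $U_{1}, U_{2}$, of degree less than $L$, then
\[ U_{1}^{L}+U_{1}^{-L}+a_{1}\quad\text{and}\quad U_{2}^{L}+U_{2}^{-L}+a_{2} \]
generate the unit left ideal. The reason is that the quotient module is finite-dimensional, and hence zero. It follows that any compact family of left-invertible polynomial columns of bounded degree can be contracted along straight lines, and Rieffel's theorem for $C(T^{2}_{\theta})$ drops out of a standard fibration.

The remaining steps are also shortened. The descriptions of the spheres as algebras of functions, due to Matsumoto \cite{matsumoto}, Natsume and Olsen \cite{natsume}, and Peterka (see also \cite{connesdv}), come from Schur's lemma. We need neither the six-term exact sequence for $C(S^{3}_{\theta})$ nor prior knowledge of its $K$-groups or its modules. Beyond textbook facts such as Bott periodicity, the one result we quote in proving the classification is the Pimsner--Voiculescu computation of the stable groups $K_{*}(C(T^{2}_{\theta}))$, which \cite{peterka} uses as well.

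The overall strategy and the modules $N(n,s)$ are Peterka's, and the fibration is that of Corach and Larotonda \cite{corach} and Rieffel \cite{homotopy}. Showing that a module vanishes because it is finite-dimensional is a familiar device for Weyl algebras, and unimodular rows over those algebras were studied by Stafford \cite{stafford}. What we have not found elsewhere is the use of this device to contract the space of left-invertible columns.

The proof of the classification occupies Sections 1--4. In Section 5 we treat rational $\theta$, where our answer corrects the one in the March 2012 version of \cite{peterka}, and we recover the freeness of finitely-generated projective $C(S^{3}_{\theta})$-modules.

\section{The $\theta$-deformed Spheres $C(S^{3}_{\theta})$ and $C(S^{4}_{\theta})$}

In this section and the next, $\theta$ is any real number. Put $\rho=\exp(2\pi i\theta)$.

\begin{definition}
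The torus $A=C(T^{2}_{\theta})$ is the universal C*-algebra generated by unitaries $U_{1},U_{2}$ with $U_{2}U_{1}=\rho U_{1}U_{2}$. The sphere $C(S^{4}_{\theta})$ is the universal unital C*-algebra generated by normal elements $z_{1},z_{2}$ and a central hermitian element $x$ with
\[ z_{2}z_{1}=\rho z_{1}z_{2},\qquad z_{1}z_{1}^{*}+z_{2}z_{2}^{*}+x^{2}=1. \]
Adding the relation $x=0$ defines $C(S^{3}_{\theta})$, and adding $x\geq 0$ defines the ball $C(D^{4}_{\theta})$.
\end{definition}

Each $U_{k}$ has full spectrum, so $C^{*}(U_{k})\cong C(S^{1})$. Let
\begin{align*}
B&=\{f\in C([0,1],A): f(0)\in C^{*}(U_{2}),\ f(1)\in C^{*}(U_{1})\},\\
\Sigma&=\{F\in C([-1,1],B): F(\pm 1)\in\mathbb{C}\cdot 1\}.
\end{align*}
We write $t$ for the variable in $[0,1]$ and $r$ for the variable in $[-1,1]$.

\begin{prop}
\label{models}
There are isomorphisms
\begin{align*}
C(S^{3}_{\theta})&\cong B, & z_{1}&\mapsto\sqrt{t}\,U_{1}, & z_{2}&\mapsto\sqrt{1-t}\,U_{2},\\
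C(S^{4}_{\theta})&\cong\Sigma, & x&\mapsto r, & z_{k}&\mapsto\sqrt{1-r^{2}}\,z_{k}.
\end{align*}
\end{prop}
\begin{proof}
The formulas respect the relations, so they define $*$-homomorphisms. The image of the first contains the function $t$, hence all scalar functions, and at each point it takes all the values allowed in $B$. By a partition of unity it is dense, and so equal to $B$.

For injectivity, we check that every irreducible representation factors through this map. By normality, $z_{1}z_{1}^{*}=1-z_{2}z_{2}^{*}$ is central, so it acts as a scalar $t\in[0,1]$. If $0<t<1$, then $z_{1}/\sqrt{t}$ and $z_{2}/\sqrt{1-t}$ act as unitaries satisfying the relation of $A$. If $t=0$, then $z_{1}$ acts as zero and $z_{2}$ as a unitary, and the reverse holds if $t=1$. In each case the representation factors through evaluation at $t$.

The second map is treated in the same way. Here $x$ acts as a scalar $r$. The elements $z_{k}/\sqrt{1-r^{2}}$ then satisfy the relations of $C(S^{3}_{\theta})$ if $|r|<1$, and the $z_{k}$ act as zero if $|r|=1$.
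\end{proof}

We identify the spheres with $B$ and $\Sigma$ from now on. The same proof identifies $C(D^{4}_{\theta})$ with the restriction of $\Sigma$ to either hemisphere, $[0,1]$ or $[-1,0]$.

\section{Clutching Construction}

Modules are right modules, and their elements are written as columns.

\begin{definition}
For $g\in GL_{n}(B)$, let $E(g)$ be the $\Sigma$-module
\[ E(g)=\{\eta\in C([-1,1],B^{n}):\eta(1)\in\mathbb{C}^{n},\ g\eta(-1)\in\mathbb{C}^{n}\}. \]
\end{definition}

Clearly $E(1_{n})=\Sigma^{n}$ and $E(g)\oplus E(h)=E(g\oplus h)$. The map $\eta\mapsto(\eta|_{[0,1]},\,g\eta|_{[-1,0]})$ identifies $E(g)$ with the module of pairs $(\eta_{+},\eta_{-})$ over the two hemispheres that satisfy $g\eta_{+}(0)=\eta_{-}(0)$. This is the module denoted $M(C(D^{4}_{\theta})^{n},C(D^{4}_{\theta})^{n},g)$ in \cite{peterka}. The next proposition is the usual description of vector bundles over a suspension.

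\begin{prop}
\label{clutching}
The assignment $g\mapsto E(g)$ induces a bijection
\[ \coprod_{n\geq 1}\pi_{0}(GL_{n}(B))\longrightarrow V(\Sigma)\setminus\{0\}. \]
\end{prop}
\begin{proof}
If $g$ and $h$ lie in the same component, choose a path $G(r)$ in $GL_{n}(B)$ with $G(1)=1$ and $G(-1)=h^{-1}g$. Then $\eta\mapsto G\eta$ is an isomorphism $E(g)\cong E(h)$. By polar decomposition, we may therefore restrict attention to unitary $g$.

Let $e\in M_{m}(\Sigma)$ be a nonzero projection. A \emph{frame} for $e$ consists of a continuous path $v(r)$ of $m\times n$ isometries over $B$, with $vv^{*}=e$ and $v(1)$ scalar, and a scalar $m\times n$ isometry $v_{-}$ with $v_{-}v_{-}^{*}=e(-1)$. Given a frame, we have $v(-1)=v_{-}g$ for the unitary $g=v_{-}^{*}v(-1)$, and $\eta\mapsto v\eta$ is an isomorphism $E(g)\cong e\Sigma^{m}$ with inverse $\zeta\mapsto v^{*}\zeta$.

\emph{Every unitary $g$ comes from a frame.} Join $1_{2n}$ at $r=1$ to $g\oplus g^{*}$ at $r=-1$ by a path of unitaries, let $v$ consist of its first $n$ columns, and take $e=vv^{*}$ and $v_{-}=v(1)$. Thus $E(g)$ is finitely-generated and projective.

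\emph{Every $e$ has a frame.} As for any path of projections, we can write $e(r)=w(r)e(1)w(r)^{*}$ with $w$ a path of unitaries and $w(1)=1$. Take $v(r)=w(r)v_{+}$, where $v_{+}$ is a scalar isometry with range projection $e(1)$. Applying a character $B\to C^{*}(U_{2})\to\mathbb{C}$ shows that $e(-1)$ and $e(1)$ have the same rank, so $v_{-}$ exists too. Thus our map is surjective.

Finally, let $g$ and $g'$ come from frames for $e$ and $e'$, and suppose that $E(g)\cong E(g')$. There is then a matrix $u$ over $\Sigma$ with $u^{*}u=e$ and $uu^{*}=e'$. The matrices $v'(r)^{*}u(r)v(r)$ form a path of unitaries. Its value at $r=1$ is scalar, so $g$ and $g'$ have the same size. Its value at $r=-1$ is $(g')^{-1}cg$, where $c=(v'_{-})^{*}u(-1)v_{-}$ is also scalar. Since $GL_{n}(\mathbb{C})$ is connected, $g$ and $g'$ lie in the same component.
\end{proof}

\section{Invertible Matrices over $C(T^{2}_{\theta})$}

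In this section and the next, $\theta$ is irrational.

Let $R$ be the dense subalgebra of $A$ spanned by the monomials $U_{1}^{i}U_{2}^{j}$, for $i,j\in\mathbb{Z}$. Let $R_{d}$ be the span of those with $|i|+|j|\leq d$. Each $R_{d}$ is finite-dimensional, and $R_{d}R_{d'}\subset R_{d+d'}$.

\begin{mainlemma}
\label{mainlemma}
Let $L\geq 1$ and $a_{1},a_{2}\in R_{L-1}$. Then the left ideal
\[ J=R\,(U_{1}^{L}+U_{1}^{-L}+a_{1})+R\,(U_{2}^{L}+U_{2}^{-L}+a_{2}) \]
contains $1$.
\end{mainlemma}
\begin{proof}
Consider a monomial $U_{1}^{i}U_{2}^{j}$ with $d=|i|+|j|>2L$. Then $|i|>L$ or $|j|>L$. Suppose that $i>L$, the other three cases being symmetric. The ideal $J$ contains
\[ U_{1}^{i-L}U_{2}^{j}\,(U_{1}^{L}+U_{1}^{-L}+a_{1})=\alpha\,U_{1}^{i}U_{2}^{j}+\beta\,U_{1}^{i-2L}U_{2}^{j}+U_{1}^{i-L}U_{2}^{j}a_{1}, \]
where $\alpha$ and $\beta$ are powers of $\rho$. The second term on the right lies in $R_{d-1}$ because $|i-2L|<i$, and the third lies in $R_{d-L}R_{L-1}\subset R_{d-1}$. Hence $R_{d}\subset J+R_{d-1}$ for all $d>2L$, and so $R=J+R_{2L}$.

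The left module $R/J$ therefore has finite dimension $m$ over $\mathbb{C}$. The elements $U_{1}$ and $U_{2}$ act on it invertibly, and taking determinants in $U_{2}U_{1}=\rho U_{1}U_{2}$ gives $\rho^{m}=1$. As $\theta$ is irrational, $m=0$.
\end{proof}

Let $Lg_{n}(A)$ be the open subset of $A^{n}$ consisting of the columns $a$ such that $\ell a=1$ for some row $\ell$ over $A$.

\begin{prop}
\label{contractible}
For $n\geq 2$ and $k\geq 0$, every continuous map $f:S^{k}\to Lg_{n}(A)$ is null-homotopic.
\end{prop}
\begin{proof}
By a partition of unity, $f$ is a uniform limit of maps each taking values in $(R_{L-1})^{n}$ for some $L$. Since $Lg_{n}(A)$ is open, a close enough approximation is linearly homotopic to $f$ within $Lg_{n}(A)$. So we may assume that $f$ itself takes values in $(R_{L-1})^{n}$. Let $h$ be the column with entries
\[ U_{1}^{L}+U_{1}^{-L},\quad U_{2}^{L}+U_{2}^{-L},\quad 0,\ \dots,\ 0. \]
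For $0<\tau\leq 1$, the map
\[ \tau h+(1-\tau)f=\tau\Bigl(h+\frac{1-\tau}{\tau}f\Bigr) \]
takes values in $Lg_{n}(A)$, by Main Lemma \ref{mainlemma} applied to the first two entries. For $\tau=0$ it does so by hypothesis. This is a homotopy from $f$ to the constant $h$.
\end{proof}

We can now give the promised proof of Rieffel's theorem \cite{homotopy} for the 2-torus.

\begin{theorem}
\label{stability}
For every $n\geq 1$, the inclusion $g\mapsto g\oplus 1$ of $GL_{n}(A)$ in $GL_{n+1}(A)$ is a weak homotopy equivalence.
\end{theorem}
\begin{proof}
The group $GL_{n+1}(A)$ acts on $Lg_{n+1}(A)$ by left multiplication. If $\ell a=1$ and $a'$ is near $a$, then $1+(a'-a)\ell$ is invertible, depends continuously on $a'$, and carries $a$ to $a'$. So the orbits are open and the orbit maps have local sections. By Proposition \ref{contractible} the space $Lg_{n+1}(A)$ is connected, so there is just one orbit. Taking the last column is therefore a principal fibre bundle $GL_{n+1}(A)\to Lg_{n+1}(A)$. Its fibre is the group of matrices
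\[ \begin{pmatrix} g&0\\ b&1\end{pmatrix},\qquad g\in GL_{n}(A), \]
which deformation retracts onto $GL_{n}(A)$. The homotopy groups of the base vanish by Proposition \ref{contractible}, and the long exact sequence finishes the proof.
\end{proof}

Bott periodicity \cite[Section 9]{blackadar} is the natural isomorphism from $K_{0}(A)$ to $\varinjlim\pi_{1}(GL_{n}(A))$ that takes a projection $e$ to the loop $\exp(2\pi it)e+1-e$. Also $K_{1}(A)=\varinjlim\pi_{0}(GL_{n}(A))$ by definition. Thus:

\begin{cor}
\label{bott}
For every $n\geq 1$, the natural maps $\pi_{0}(GL_{n}(A))\to K_{1}(A)$ and $\pi_{1}(GL_{n}(A))\to K_{0}(A)$ are isomorphisms.
\end{cor}

\section{Finitely-Generated Projective Modules over $C(S^{4}_{\theta})$}

Let $p\in A$ be a Rieffel projection \cite{rotations} of trace $\theta\bmod 1$. We recall the $K$-groups of $A$.

\begin{theorem}
\label{pv}
(Pimsner and Voiculescu \cite[Section 2 and Appendix]{PV}). The group $K_{0}(A)$ is free abelian with basis $[1],[p]$. The group $K_{1}(A)$ is free abelian with basis $[U_{1}],[U_{2}]$.
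\end{theorem}

Following \cite{natsume} and \cite{peterka}, put $X=\exp(2\pi it)p+1-p\in GL_{1}(B)$.

\begin{prop}
\label{components}
For every $n\geq 1$, the group $\pi_{0}(GL_{n}(B))$ is infinite cyclic, generated by $X\oplus 1_{n-1}$. Consequently the natural map $\pi_{0}(GL_{n}(B))\to K_{1}(B)$ is an isomorphism.
\end{prop}
\begin{proof}
An element of $GL_{n}(B)$ is a path in $GL_{n}(A)$ that starts in $GL_{n}(C^{*}(U_{2}))$ and ends in $GL_{n}(C^{*}(U_{1}))$. Loops based at $1$ are such paths, so Corollary \ref{bott} gives a homomorphism
\[ \phi:K_{0}(A)\cong\pi_{1}(GL_{n}(A))\longrightarrow\pi_{0}(GL_{n}(B)) \]
with $\phi[p]=[X\oplus 1_{n-1}]$. By Theorem \ref{pv}, it is enough to show that $\phi$ is surjective with kernel $\mathbb{Z}[1]$.

Let $g\in GL_{n}(B)$. Components of $GL_{n}(C(S^{1}))$ are classified by the winding number of the determinant. So $g(0)$ is joined to some $U_{2}^{l}\oplus 1_{n-1}$ within $GL_{n}(C^{*}(U_{2}))$, and $g(1)$ is joined to some $U_{1}^{k}\oplus 1_{n-1}$ within $GL_{n}(C^{*}(U_{1}))$. The path $g$ shows that $l[U_{2}]=k[U_{1}]$ in $K_{1}(A)$, whence $k=l=0$. Dragging the endpoints of $g$ to $1$ along these two paths deforms $g$, within $GL_{n}(B)$, to a based loop. Thus $\phi$ is surjective.

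The class $[1]$ is in the kernel, since $\exp(2\pi it)$ is the exponential of an element of $B$. Conversely, suppose that a based loop is joined to $1$ in $GL_{n}(B)$. During the homotopy its endpoints trace out based loops in $GL_{n}(C^{*}(U_{2}))$ and $GL_{n}(C^{*}(U_{1}))$, and its class in $\pi_{1}(GL_{n}(A))$ is the difference of their classes. Both of these lie in $\mathbb{Z}[1]$, because the Bott map is natural and $K_{0}(C(S^{1}))=\mathbb{Z}[1]$.
\end{proof}

\begin{definition}
For $n\geq 1$ and $s\in\mathbb{Z}$, let $N(n,s)=E(X^{s}\oplus 1_{n-1})$.
\end{definition}

By the remarks in Section 2, these are exactly the modules $N(n,s)$ of \cite{peterka}.

\begin{theorem}
\label{maintheorem}
Let $\theta$ be irrational. Every nonzero finitely-generated projective $C(S^{4}_{\theta})$-module is isomorphic to exactly one $N(n,s)$, and $[N(n,s)]\mapsto(n,s)$ defines an isomorphism of semigroups
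\[ V(C(S^{4}_{\theta}))\cong\{0\}\cup(\mathbb{N}\times K_{1}(C(S^{3}_{\theta})))\cong\{0\}\cup(\mathbb{N}\times\mathbb{Z}). \]
\end{theorem}
\begin{proof}
By Propositions \ref{clutching} and \ref{components}, the map that sends $E(g)$ to $(n,[g])$, for $g\in GL_{n}(B)$, is a bijection from $V(\Sigma)\setminus\{0\}$ onto $\mathbb{N}\times K_{1}(B)$, and $K_{1}(B)$ is infinite cyclic with generator $[X]$. The map is additive because $E(g)\oplus E(h)=E(g\oplus h)$ and $[g\oplus h]=[g]+[h]$.
\end{proof}

\begin{cor}
For irrational $\theta$, the semigroup $V(C(S^{4}_{\theta}))$ is cancellative, and $N(n,s)\cong N(1,s)\oplus C(S^{4}_{\theta})^{n-1}$. The module $N(1,s)$ is free only if $s=0$.
\end{cor}

\section{Further Results}

Nothing in this section is needed for Theorem \ref{maintheorem}. We first consider rational $\theta$. If $\theta$ is an integer, then $C(S^{4}_{\theta})=C(S^{4})$, and we have the classical answer $\{0,1\}\cup((\mathbb{N}\setminus\{1\})\times\mathbb{Z})$. All other rational values behave like the irrational ones.

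\begin{theorem}
\label{rational}
Corollary \ref{bott} and Theorem \ref{maintheorem} hold for every $\theta\notin\mathbb{Z}$. In particular, $V(C(S^{4}_{\theta}))$ is cancellative for every real $\theta$.
\end{theorem}
\begin{proof}
Let $\theta$ be rational, with denominator $q\geq 2$ in lowest terms. Then $A$ is the algebra of sections of a locally trivial bundle of $q\times q$ matrix algebras over $T^{2}$ \cite[Theorem 3.1]{cancellation}. So $Lg_{n}(A)$ is the space of sections of a bundle over $T^{2}$ whose fibre is the space of $nq\times q$ matrices of rank $q$. This fibre is homotopy equivalent to the Stiefel manifold $U(nq)/U(nq-q)$, which is $2(n-1)q$-connected, and hence 4-connected for $n\geq 2$. For $k\leq 2$, a section over $S^{k}\times T^{2}$ therefore extends cell by cell to $D^{k+1}\times T^{2}$, which has dimension at most 5.

Thus Proposition \ref{contractible} holds for $k\leq 2$. The fibration in Theorem \ref{stability} then gives isomorphisms on $\pi_{0}$ and $\pi_{1}$, which is all that Corollary \ref{bott} requires. Theorem \ref{pv} also remains true, with $p$ given by Rieffel's formula. Indeed, it is read off from the exact sequence of \cite{PV} for $A=C(S^{1})\rtimes\mathbb{Z}$ and the computation of the boundary of $[p]$ in the appendix there, and neither uses irrationality. Section 4 now applies unchanged.
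\end{proof}

Theorem \ref{rational} disagrees with Theorem 4.11 of \cite{peterka}, according to which ``rank-1'' modules are free for all rational $\theta$. That statement is derived from a stable isomorphism of $A$ with $C(T^{2})$, which is assumed in the proof of \cite[Proposition 4.10]{peterka} to respect the circle subalgebras. For $q\geq 2$ it cannot do so: an irreducible representation of $A$ restricts to $q$ distinct characters of $C^{*}(U_{k})$, whereas one of $C(T^{2})$ restricts to a single character. See Chirvasitu \cite{chirvasitu} for the structure of the rational odd-dimensional spheres.

Lastly, Corollary \ref{bott} also yields Peterka's theorem on the 3-sphere \cite[Theorem 3.7]{peterka}.

\begin{theorem}
For every real $\theta$, each finitely-generated projective $C(S^{3}_{\theta})$-module is free.
\end{theorem}
\begin{proof}
The case $\theta\in\mathbb{Z}$ is classical, so assume $\theta\notin\mathbb{Z}$, and let $e\in M_{m}(B)$ be a nonzero projection. Complex vector bundles over the circle are trivial, so $e(0)=v_{0}v_{0}^{*}$ and $e(1)=v_{1}v_{1}^{*}$ for isometries $v_{0}$ over $C^{*}(U_{2})$ and $v_{1}$ over $C^{*}(U_{1})$. A trace on $A$ shows that they have the same number $n$ of columns. Extend $v_{0}$ to a path $v(t)$ of isometries over $A$ with $vv^{*}=e$.

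By Corollary \ref{bott} and Theorem \ref{pv}, the unitary $v_{1}^{*}v(1)$ lies in the component of some $U_{1}^{k}U_{2}^{l}\oplus 1_{n-1}$. After replacing $v_{1}$ by $v_{1}(U_{1}^{k}\oplus 1_{n-1})$ and $v$ by $v(U_{2}^{-l}\oplus 1_{n-1})$, we may assume that it lies in the component of $1$. Let $w(t)$ be a path of unitaries from $1$ to $v(1)^{*}v_{1}$. Then $vw$ begins at $v(0)$ and ends at $v_{1}$, so it is an isometry over $B$ with range projection $e$. Hence $eB^{m}\cong B^{n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blackadar}
B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{chirvasitu}
A. Chirvasitu, Polynomial identities and Azumaya loci for rational quantum spheres, arXiv:2508.04922.

\bibitem{connesdv}
A. Connes and M. Dubois-Violette, Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples, \emph{Comm. Math. Phys.} 230 (2002), 539--579.

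\bibitem{isospectral}
A. Connes and G. Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, \emph{Comm. Math. Phys.} 221 (2001), 141--159.

\bibitem{corach}
G. Corach and A. R. Larotonda, Stable range in Banach algebras, \emph{J. Pure Appl. Algebra} 32 (1984), 289--300.

\bibitem{hua}
S. Hua, $K$-stability of $\mathcal{Z}$-stable C*-algebras, arXiv:2406.11084.

\bibitem{jiang}
X. Jiang, Nonstable $K$-theory for $\mathcal{Z}$-stable C*-algebras, arXiv:math/9707228.

\bibitem{matsumoto}
K. Matsumoto, Non-commutative three dimensional spheres, \emph{Japan. J. Math.} 17 (1991), 333--356.

\bibitem{natsume}
T. Natsume and C. L. Olsen, Toeplitz operators on noncommutative spheres and an index theorem, \emph{Indiana Univ. Math. J.} 46 (1997), 1055--1112.

\bibitem{peterka}
M. A. Peterka, Finitely-generated projective modules over the $\theta$-deformed 4-sphere, arXiv:1203.6441. All references and comments concern the version of March 2012.

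\bibitem{PV}
M. Pimsner and D. Voiculescu, Exact sequences for $K$-groups and Ext-groups of certain cross-product C*-algebras, \emph{J. Operator Theory} 4 (1980), 93--118.

\bibitem{rotations}
M. A. Rieffel, C*-algebras associated with irrational rotations, \emph{Pacific J. Math.} 93 (1981), 415--429.

\bibitem{cancellation}
M. A. Rieffel, The cancellation theorem for projective modules over irrational rotation C*-algebras, \emph{Proc. London Math. Soc.} (3) 47 (1983), 285--302.

\bibitem{homotopy}
M. A. Rieffel, The homotopy groups of the unitary groups of non-commutative tori, \emph{J. Operator Theory} 17 (1987), 237--254.

\bibitem{projmodules}
M. A. Rieffel, Projective modules over higher-dimensional non-commutative tori, \emph{Canad. J. Math.} 40 (1988), 257--338.

\bibitem{stafford}
J. T. Stafford, Module structure of Weyl algebras, \emph{J. London Math. Soc.} (2) 18 (1978), 429--442.

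\bibitem{zhang}
S. Zhang, Matricial structure and homotopy type of simple C*-algebras with real rank zero, \emph{J. Operator Theory} 26 (1991), 283--312.

\end{thebibliography}

\end{document}
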